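\documentclass{article}
\usepackage{amsmath,amssymb}

\title{The mass-ratio dependence of the effective one body potentials
at all post-Newtonian orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Effective One Body (EOB) potentials of a nonspinning binary contain fewer
powers of the symmetric mass ratio $\nu$ than power counting allows. These
cancellations have so far been found one post-Newtonian (PN) order at a time.
We determine them at all orders, for any local-in-time dynamics whose scattering
angle is mass polynomial. We first solve the mass-polynomiality constraint in
closed form, by a Hamiltonian built on a single potential of minimal degree in
$\nu$. We then prove that the coefficient of $u^np_r^{2m}$ in the EOB potentials
has degree at most $\lfloor 2n/3\rfloor+m-1$. The highest coefficient is obtained
explicitly at every order of the radial potential $A(u)$, and for all $m$ when $n$
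is a multiple of three. The results agree with the recent 6PN computations and
give new terms at each order from 7PN on. The nonlocal tail terms are not covered.
\end{abstract}

\section{Introduction}

The two-body problem of General Relativity has long been attacked by the
post-Newtonian (PN) method, whose Hamiltonians grow rapidly in complexity. At the
$N$th PN order their coefficients are polynomials of degree $N$ in the symmetric
mass ratio $\nu=m_1m_2/(m_1+m_2)^2$. The Effective One Body (EOB) formalism
\cite{BD99,DJS00} stores the same information in three potentials $A$, $\bar D$
and $Q$. The first of them,
\[
A(u;\nu)=1-2u+a_3(\nu)u^3+a_4(\nu)u^4+a_5(\nu)u^5+\cdots ,
\]
governs circular orbits. One would expect $a_n$, which is of order $(n-1)$PN, to
have degree $n-1$. Instead $a_2$ vanishes, $a_3$ and $a_4$ are linear, and $a_5$ is
quadratic \cite{BD13}. Damour's review \cite{Review} presents these cancellations
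as evidence of the economy of the EOB description. It does not explain them, or
say how they continue.

\smallskip

Two later developments are essential here. First, from 4PN on the conservative
action splits into a local-in-time part and a nonlocal tail part \cite{DJS14}.
Second, the scattering angle depends on the masses in a very restricted way, a
property now called \emph{mass polynomiality} \cite{Damour20} (see also
\cite{VSB}). Bini, Damour and Geralico imposed this property on the local part,
order by order. Together with self-force data, it fixed the 5PN and 6PN local
dynamics up to six numbers \cite{BDG19,BDG20}. They also stressed the simple
$\nu$-dependence that it gives to the radial action. The two missing 5PN numbers
have since been computed \cite{PR}, and several groups have now obtained the 6PN
dynamics \cite{AF,Fang,Liu}. All-order results on the mass dependence are
available for the gauge-dependent potential of two masses held at rest
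\cite{Static,LY,Liu}. To our knowledge there is none for the terms of the EOB
potentials that are nonlinear in $\nu$ at arbitrary order in $G$.

\smallskip

The present work supplies such a result. For every local, mass-polynomial dynamics
we shall prove that
\begin{equation}\label{main}
\deg_\nu\big(\mbox{coefficient of }u^np_r^{2m}\mbox{ in }A,\bar D,Q\big)
\le \Big\lfloor\frac{2n}{3}\Big\rfloor+m-1 .
\end{equation}
For $a_3,a_4,a_5,\dots$ the bound reads $1,1,2,3,3,4,5,5,6,7,\dots$. Thus at least
$\lceil n/3\rceil$ of the expected powers of $\nu$ cancel in $a_n$, a number that
grows without limit.

\smallskip

We begin by stating our hypotheses (Section~2). We then solve the
mass-polynomiality constraint to all orders (Section~3), deduce (\ref{main})
(Section~4), and compute the highest coefficients, which shows that the bound is
attained (Section~5). Section~6 compares the results with explicit PN
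computations, and Section~7 discusses the tail terms.

\section{Local-in-time approach to the two-body problem}

We set $G=c=1$, $M=m_1+m_2$ and $\mu=\nu M$. We use the rescaled center-of-mass
variables $r=R/M=1/u$, $p_r=P_R/\mu$ and $j=J/(M\mu)$, with $p^2=p_r^2+j^2u^2$.
The total energy $H=Mh$ is related to the effective energy $\gamma=1+\varepsilon$ by
\begin{equation}\label{map}
h^2=1+2\nu\varepsilon .
\end{equation}
Since $\varepsilon$ generates the same orbits as $H$, we use it as the Hamiltonian.

\smallskip

By a \emph{local dynamics} we mean a formal power series
$\varepsilon=\frac12p^2-u+\cdots$ in $u$, $p^2$ and $p_r^2$, with coefficients
polynomial in $\nu$. A monomial $u^np^{2a}p_r^{2b}$ is of order $G^n$ and of PN
order $n+a+b-1$. The omitted terms have PN order at least one. All statements below
hold order by order. Each coefficient that we compute depends on finitely many
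terms, so series may be truncated whenever an integral is evaluated.

\smallskip

Bound orbits are described by the radial action $I=\frac1{2\pi}\oint p_r\,dr$, or by
its inverse, the Delaunay Hamiltonian $\varepsilon(I,j)$. Unbound orbits are
described by the scattering angle
\[
\frac\chi2=-\frac\pi2-\int_{r_{\min}}^\infty\frac{\partial p_r}{\partial j}\,dr .
\]
Our hypothesis is mass polynomiality, in the form given in \cite{Damour20,BDG20}:
\begin{equation}\label{MP}
\frac\chi2=h\sum_{n\ge1}\frac{X_n(\varepsilon,\nu)}{L^n},\qquad L\equiv hj,\qquad
\deg_\nu X_n\le\Big\lfloor\frac{n-1}2\Big\rfloor .
\end{equation}
It expresses the fact that the impulse at order $G^n$ is a polynomial in the two
masses. It holds for the complete dynamics through 3PN, and for the local part
defined in \cite{BDG19,BDG20}.

\smallskip

The EOB potentials, in the gauge of \cite{DJS00}, are defined by
\begin{equation}\label{EOB}
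\gamma^2=A\,\big[1+j^2u^2+A\bar D\,p_r^2+Q\big],
\end{equation}
\[
A=1-2u+\sum_{n\ge2}c_{n0}u^n,\qquad \bar D=1+\sum_{n\ge1}c_{n1}u^n,\qquad
Q=\sum_{n\ge1,\,m\ge2}c_{nm}u^np_r^{2m}.
\]
Thus $a_n=c_{n0}$, and $\bar D$ is the inverse of the potential $D$ of
\cite{Review}. [In General Relativity all $c_{1m}$ vanish \cite{Damour16}, but we
shall not need this.]

\smallskip

We shall use the following all-order form of the usual EOB matching argument.

\medskip
\noindent\textbf{Matching lemma.} \emph{Let $\varepsilon[f]$ be a family of local
dynamics with no deflection at order $G^0$, labelled by coefficients $f_{nm}$
($n\ge1$, $m\ge0$, $n+m\ge2$). Suppose that a change $\delta f_{nm}$ changes
$\varepsilon[f]$ by a fixed nonzero multiple of $\delta f_{nm}u^np_r^{2m}$, plus terms
of higher PN order. Then every local dynamics with no deflection at order $G^0$ is
canonically equivalent to $\varepsilon[f]$ for exactly one $f$.}
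\medskip

To see this, consider the generators $g=r^{1-n}p^{2a}p_r^{2b-1}$, with $n\ge0$,
$b\ge1$ and $n+a+b\ge2$. They preserve $j$ and $I$. They also preserve $\chi$,
because they shift the polar angle by an amount that vanishes at infinity. One has
\[
\{g,\tfrac12p^2\}=u^np^{2a}p_r^{2b-2}\big[(2b-1)p^2-(n+2b-2)p_r^2\big].
\]
Every other term that $g$ produces in the Hamiltonian has either a higher PN order,
or the same PN order and one more power of $G$.

Now proceed by induction on the PN order and, within it, on $n$. Since $2b-1\ne0$,
the generators trade each factor $p^2$ for a multiple of $p_r^2$. The first
discrepancy between the two Hamiltonians is thereby reduced to a single term
$C\,u^np_r^{2m}$. If $n\ge1$ we absorb it in $f_{nm}$. If $n=0$, it would change
$\chi/2$ at order $G^0$ by $-(2m-1)Cj\int p_r^{2m-3}u^2dr$, so that $C=0$. This
proves existence.

For uniqueness, note that the average over a Kepler orbit is
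\begin{equation}\label{avg}
\langle u^np_r^{2m}\rangle=\binom{2m}{m}\Big(\frac I2\Big)^m j^{-2n-3m}
\big[1+O(I/j)\big].
\end{equation}
If $f\ne f'$, take the lowest PN order at which they differ, and there the smallest
$m$. By (\ref{avg}), the two Delaunay Hamiltonians differ in the coefficient of
$I^mj^{-2n-3m}$. This completes the proof.

\smallskip

The lemma applies to (\ref{EOB}), so the $c_{nm}(\nu)$ exist and are unique.

\section{Minimal-degree description of the conservative dynamics}

In the variables (\ref{EOB}), condition (\ref{MP}) is an infinite set of nonlinear
relations. We now introduce variables in which it becomes a bound on degrees.
Consider the Hamiltonian
\begin{equation}\label{model}
h=\frac{1-\nu\phi}{\cos(\sqrt\nu\,p_r)\,\sqrt{1-\nu j^2u^2}} ,
\end{equation}
where $\phi$ is defined by
\begin{equation}\label{Phi}
\phi=\Phi(u,y)=u+\sum_{\substack{n\ge1,\ m\ge0\\ n+m\ge2}}\Phi_{nm}(\nu)\,u^ny^m,
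\qquad y=\frac{(1-\nu\phi)^2}{\nu}\tan^2(\sqrt\nu\,p_r).
\end{equation}
Here $y=p_r^2+\cdots$ vanishes on circular orbits. Equations (\ref{Phi}) are solved
by iteration, and (\ref{map}) then defines a local dynamics. [The form
(\ref{model}) was suggested by models in which both rest masses depend on the
separation, as in relativistic constraint dynamics \cite{Todorov,CVA}. No property
of those models is used below.]

\medskip
\noindent\textbf{Result I.} \emph{Every local dynamics with no deflection at order
$G^0$ is canonically equivalent to (\ref{model}), for a unique $\Phi$. It satisfies
(\ref{MP}) if and only if}
\begin{equation}\label{min}
\deg_\nu\Phi_{nm}\le\Big\lfloor\frac{n-1}2\Big\rfloor\quad\mbox{\emph{for all} }n,m.
\end{equation}

The proof rests on two identities. Squaring (\ref{model}) gives
\begin{equation}\label{y}
y=2\varepsilon+2\phi-\nu\phi^2-L^2u^2 .
\end{equation}
Next, regard (\ref{model}) as defining $p_r$ as a function of $\phi$ at fixed
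$(\varepsilon,j,u)$. Differentiation gives
\begin{equation}\label{dp}
\frac{\partial p_r}{\partial\phi}=\frac1{\sqrt y}.
\end{equation}

We first check that there is no deflection at order $G^0$. For $\phi=0$,
\[
-\frac{\partial p_r}{\partial j}=\frac{ju^2}{(1-\nu j^2u^2)\sqrt{y_0}},\qquad
y_0\equiv2\varepsilon-L^2u^2 .
\]
Setting $Lu=\sqrt{2\varepsilon}\sin\vartheta$, the angle swept on one leg is
\[
\int_0^{\pi/2}\frac{h\,d\vartheta}{h^2-2\nu\varepsilon\sin^2\vartheta}=\frac\pi2 ,
\]
as required. A change $\delta\Phi_{nm}$ changes $\varepsilon$ by
$-\delta\Phi_{nm}u^np_r^{2m}$ at leading order. The matching lemma therefore gives
the first assertion.

\smallskip

For the second, integrate (\ref{dp}) from $0$ to $\phi$:
\begin{equation}\label{scat}
p_r-p_r\big|_{\phi=0}=\int_0^\phi\frac{d\phi'}{\sqrt{y_0+2\phi'-\nu\phi'^2}}
=\sum_{a,b\ge0}C_{ab}\,\nu^b\,\phi^{1+a+2b}\,y_0^{-1/2-a-b}.
\end{equation}
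The $C_{ab}$ are pure numbers, with $C_{00}=1$. Along the orbit, $\phi$ is the series
in $u$ and $y_0$ that solves $\phi=\Phi(u,\,y_0+2\phi-\nu\phi^2)$.

Call a series \emph{minimal} if it is $u$ times a power series in $u$ and $\nu u^2$,
with coefficients that may depend on $y$ or $y_0$. This is precisely property
(\ref{min}). If $\phi$ is minimal, then $\nu\phi^2$ is a power series in $u$ and
$\nu u^2$. Hence, by iteration, a minimal $\Phi$ yields a minimal $\phi$. Each
product $\nu^b\phi^{1+a+2b}$ is then minimal too, and so is (\ref{scat}).

The right side of (\ref{scat}) depends on $j$ only through $L$, and
$\partial_j=h\,\partial_L$ at fixed $\varepsilon$. It may be integrated term by term,
provided one takes Hadamard's partie finie at the unperturbed turning point
\cite{DS88}. [This amounts to using a contour that encircles the turning point at a
finite distance.] For $n\ge1$ and any integer $m$,
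\[
-\,{\rm Pf}\!\int\partial_L\big(u^ny_0^{m-1/2}\big)\,dr
=\omega_{nm}\frac{(2\varepsilon)^{m-1+n/2}}{L^n},\qquad
\omega_{nm}=\frac{\Gamma(\frac{n+1}2)\,\Gamma(m+\frac12)}{\Gamma(m+\frac n2)} .
\]
Consequently $\chi/2=h\sum X_n/L^n$, with
\begin{equation}\label{Xn}
X_n=\sum_{m\ge0}\omega_{nm}\,(2\varepsilon)^{m-1+n/2}\,\Phi_{nm}+Y_n ,
\end{equation}
where $\Phi_{10}=1$. The remainder $Y_n$ involves only the $\Phi_{n'm}$ with $n'<n$.
If these obey (\ref{min}), the preceding paragraph shows that
$\deg_\nu Y_n\le\lfloor(n-1)/2\rfloor$. Since $\omega_{nm}>0$ for $m\ge0$, the
function $X_n$ then obeys (\ref{MP}) if and only if all the $\Phi_{nm}$ obey
(\ref{min}). Induction on $n$ proves Result~I.

\smallskip

The polynomials allowed by (\ref{min}) are arbitrary, so that (\ref{model}) is the
general solution of the constraint.

\section{Mass-ratio dependence of the EOB potentials}

We can now prove the bound announced in the Introduction.

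\medskip
\noindent\textbf{Result II.} \emph{If a local dynamics satisfies (\ref{MP}), every
monomial $\nu^k$ present in $c_{nm}$ obeys}
\begin{equation}\label{bound}
2n+3m-3k\ge3 .
\end{equation}

This is equivalent to (\ref{main}). We shall compute the Delaunay Hamiltonian from
(\ref{model}) and then compare it with that of (\ref{EOB}). The bookkeeping is done
by assigning the \emph{weights}
\[
{\rm wt}\,u={\rm wt}\,y=2,\qquad {\rm wt}\,\nu=-3 .
\]

\smallskip

(i) \emph{The potential.} Write $\phi=u+\psi$. A monomial $\nu^ku^ny^m$ of $\Phi-u$
has weight at least $4$ if $k=0$. If $k\ge1$, then $n\ge2k+1$ by (\ref{min}), and
its weight is at least $k+2$. So $\Phi-u$ has weight at least $3$, and the only
possible monomial of weight $3$ is $\nu u^3$.

Equation (\ref{y}) becomes
\[
y=y_C+2(1-\nu u)\psi-\nu\psi^2,\qquad
y_C\equiv2\varepsilon+2u-\Lambda^2u^2,\qquad \Lambda^2\equiv L^2+\nu .
\]
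Give $y_C$ weight $2$. If $\psi$ has weight at least $3$, then $y$ has weight at
least $2$. By iteration, $\psi$ is a series in $u$ and $y_C$ of weight at least $3$,
with the same weight-$3$ term as $\Phi-u$.

Let $p_r^C$ be the radial momentum for $\phi=u$. By (\ref{dp}),
\begin{equation}\label{pert}
p_r-p_r^C=\int_0^\psi\frac{d\psi'}{\sqrt{y_C+2(1-\nu u)\psi'-\nu\psi'^2}} .
\end{equation}
The first term, $\psi/\sqrt{y_C}$, has weight at least $2$. The expansion parameters
$(1-\nu u)\psi/y_C$ and $\nu\psi^2/y_C$ have nonnegative weight and positive PN
order. Hence (\ref{pert}) is a sum of monomials $\nu^ku^ny_C^{m-1/2}$, with $m$ an
integer of either sign, such that
\begin{equation}\label{wt}
2(n+m)-3-3k\ge0,\qquad n+m\ge2 .
\end{equation}
There are finitely many of them at each PN order.

\smallskip

(ii) \emph{The radial action.} For $\phi=Cu$, Eq.~(\ref{dp}) gives
\[
\frac{\partial I}{\partial C}=\frac1{2\pi}\oint\frac{u\,dr}{\sqrt y}
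=\frac1{\sqrt{-2\varepsilon}} .
\]
The action vanishes when $y$ has a double root, that is when
$C^2=-2\varepsilon(L^2+\nu C^2)$. By (\ref{map}) this means $C=j\sqrt{-2\varepsilon}$.
For $C=1$ we thus obtain exactly the Kepler value
\[
I^C=(-2\varepsilon)^{-1/2}-j .
\]

The integral $\oint u^ny_C^{m-1/2}dr$ is given by its residues at $u=0$ and
$u=\infty$. It is therefore a finite combination of terms
$(-2\varepsilon)^{a/2}\Lambda^{-b}$, with integers $a,b$. The scaling
$(u,\varepsilon,\Lambda^{-2})\to\lambda(u,\varepsilon,\Lambda^{-2})$ shows that
$a+b=2(n+m)-3$. Now introduce
\begin{equation}\label{zeta}
\zeta\equiv j^3\big(2\varepsilon+j^{-2}\big),\qquad \tau\equiv\nu/j^3 .
\end{equation}
Then $-2\varepsilon=j^{-2}(1-\zeta/j)$. The essential point is that the terms of order
$\nu j^0$ cancel in $\Lambda^2=j^2(1+2\nu\varepsilon)+\nu$, leaving
\[
\Lambda^2=j^2(1+\tau\zeta).
\]
Each monomial of (\ref{pert}) thus contributes to $I$ a combination of terms
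\begin{equation}\label{term}
\tau^k\,j^{-[2(n+m)-3-3k]}\,(1-\zeta/j)^{a/2}\,(1+\tau\zeta)^{-b/2}.
\end{equation}
By (\ref{wt}) these are power series in $\zeta$, $\tau$ and $1/j$ that vanish at
$\tau=1/j=0$. Since $I^C=\zeta/2+O(1/j)$, the relation between $I$ and $\zeta$ can be
inverted. We conclude that
\begin{equation}\label{Del}
\zeta\ \mbox{is a power series in}\ I,\ \nu/j^3\ \mbox{and}\ 1/j .
\end{equation}

\smallskip

(iii) \emph{The EOB coefficients.} In (\ref{EOB}), make the canonical change
$r=j^2+j^{3/2}q$, $p_r=j^{-3/2}P$. Then
\[
j^2u^2-2u=-\frac1{j^2}+\frac{q^2}{j^3(1+q/\sqrt j)^2},\qquad
\nu^ku^np_r^{2m}=\frac{\tau^k\,j^{3k-2n-3m}P^{2m}}{(1+q/\sqrt j)^n}.
\]
Suppose first that all the monomials obey (\ref{bound}). Then $\zeta$ is a power
series in $\tau$ and $j^{-1/2}$, with coefficients polynomial in $q$ and $P$:
\begin{equation}\label{osc}
\zeta=q^2+P^2+\sum_{\ell\ge1,\,m\ge0}c^*_{\ell m}\,\tau^{2\ell+m-1}P^{2m}+O(j^{-1/2}).
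\end{equation}
Here $c^*_{\ell m}$ denotes the coefficient of $\nu^{2\ell+m-1}$ in $c_{3\ell,m}$.
This is a perturbed harmonic oscillator. Its Birkhoff normal form is a power series
in $I$, $\tau$ and $j^{-1/2}$, and so contains no positive power of $j$ at fixed $\tau$.

Suppose now that some monomials violate (\ref{bound}). Among them take one,
$\nu^ku^np_r^{2m}$, of lowest PN order and then of smallest $m$. At that PN order, the
Delaunay Hamiltonian is the sum of two pieces. One is the Delaunay Hamiltonian
obtained by deleting all violating monomials, to which the previous paragraph
applies. The other is half the Kepler average of the violating monomials of that
order. By (\ref{avg}), $\zeta$ then contains the term
$\tau^kI^mj^{3+3k-2n-3m}$ with a nonzero coefficient. The power of $j$ is positive,
which contradicts (\ref{Del}). This proves Result~II.

\smallskip

In particular $a_2$ is independent of $\nu$, and so keeps its Schwarzschild value
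zero. Likewise $a_3$ and $a_4$ are at most linear, and $a_5$ is at most quadratic.
These are the cancellations noted in \cite{Review}.

\section{The highest powers of $\nu$}

From now on we use the Schwarzschild test-mass limit and the value $a_3=2\nu$. We
denote by $a_{nk}$ the coefficient of $\nu^k$ in $a_n$. Two known values are
\cite{Review,BDG19}
\[
a_{41}=\frac{94}3-\frac{41}{32}\pi^2,\qquad a_{52}=\frac{41}{32}\pi^2-\frac{221}6 .
\]

\subsection{The radial potential $A$}

Circular orbits have $y=0$, and so involve only the static potential
$\Phi(u,0)=u+\psi(u)$. Their energy is the extremum over $u$ of
\[
h^2=\frac{(1-\nu\phi)^2}{1-\nu j^2u^2}
=\mathop{\rm ext}_s\big[2s(1-\nu\phi)-s^2(1-\nu j^2u^2)\big].
\]
Setting $v=su$, this becomes
\begin{equation}\label{g}
2\varepsilon=\mathop{\rm ext}_v\big[j^2v^2-2v+g(v)\big],\qquad
g(v)\equiv\mathop{\rm ext}_s\Big[-\frac{(s-1)^2}\nu-2s\,\psi(v/s)\Big].
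\end{equation}

On the EOB side, $\gamma^2$ is the extremum of $A(u)(1+j^2u^2)$. It follows that
$\gamma=A/\tilde A^{1/2}$, where $\tilde A=A+\frac12uA'$. Differentiating both
extremal problems with respect to $j^2$ gives $\gamma v^2=Au^2$, with $u$ now the EOB
variable. Inserting this in (\ref{g}), we obtain the exact dictionary
\begin{equation}\label{dict}
v=u\,\tilde A^{1/4},\qquad g(v)=2v-2+\tilde A^{1/2}+A\,\tilde A^{-1/2}.
\end{equation}
For instance, through 3PN,
\[
\Phi(u,0)=u+\frac98u^2+\Big(\frac{81}{32}-\nu\Big)u^3
+\Big[\frac{945}{128}-\Big(\frac{399}{128}+\frac{a_{41}}2\Big)\nu\Big]u^4+\cdots
\]
By (\ref{g}) and (\ref{dict}), $a_n$ equals $-2\Phi_{n0}$ plus a polynomial in $\nu$
and the lower $\Phi_{n'0}$. Hence, by (\ref{min}), \emph{every $a_{nk}$ with
$k>(n-1)/2$ is determined by the lower-order terms of $A$ alone.}

\smallskip

The largest powers allowed by (\ref{bound}) in $a_n$ have weight $3$, $4$ or $5$,
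according to the value of $n$ modulo $3$. Let $O_6$ denote terms of weight at
least $6$, and write $A=1-2u+\Delta$. Expanding (\ref{dict}) gives
\[
v=u-\tfrac34u^2+\tfrac14u\big(\Delta+\tfrac12u\Delta'\big)+O_6,\qquad
g(v)=\Delta-\tfrac94u^2+\tfrac32u\Delta+O_6 .
\]
Therefore
\begin{equation}\label{Delta}
\Delta(u)=g(u)+\tfrac94u^2-\tfrac32u\,g(u)-\tfrac34u^2g'(u)+O_6 .
\end{equation}
By (\ref{min}), only five monomials of $\psi$ have weight less than $6$:
\[
\psi=-\nu u^3+(\alpha u^2+\beta\nu^2u^5)+(\kappa\nu u^4+\lambda\nu^3u^7)+O_6 .
\]
The first coefficient is fixed by $a_3=2\nu$.

At weight $3$, the function to be extremized over $s$ in (\ref{g}) is $F(s)/\nu$, with
\begin{equation}\label{F}
F(s)=-(s-1)^2+\frac t{s^2},\qquad t=2\nu^2v^3 .
\end{equation}
Its stationary point is $s=1-z$, where $z(1-z)^3=t$. There $F=z(1-2z)$ and
$F''=-2(1-4z)/(1-z)$. We treat the weight-$4$ terms to second order and the
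weight-$5$ terms to first order. This gives
\[
g(v)=\frac{z(1-2z)}\nu-v^2\,\frac{2\alpha+\beta z}{1-z}
+\frac{\nu v^4}{(1-z)^3}\Big[-2\kappa-\lambda z+\frac{(\alpha+2\beta z)^2}{1-4z}\Big]+O_6 .
\]

Now insert this in (\ref{Delta}). The condition $a_2=0$ gives $\alpha=9/8$, and then
$a_{52}=-(4\alpha+2\beta)$. The last two explicit terms of (\ref{Delta}) add
$\frac32(7z-5)$ to the square bracket. Moreover,
\[
\frac{(\alpha+2\beta z)^2}{1-4z}=\alpha^2+4\alpha(\alpha+\beta)z
+\frac{(4\alpha+2\beta)^2z^2}{1-4z}.
\]
Finally we trade $\kappa$ and $\lambda$ for $a_{41}$ and $a_{73}$. With
$z(1-z)^3=2\nu^2u^3$, the outcome is
\begin{align}
A={}&1-2u+\frac{z(1-2z)}\nu+\frac{a_{52}}2\,\frac{u^2z}{1-z}\nonumber\\
&+\frac{\nu u^4}{(1-z)^3}\Big[a_{41}+\Big(\frac{a_{73}}2-3a_{41}\Big)z
+\frac{a_{52}^2\,z^2}{1-4z}\Big]+O_6 .\label{Ares}
\end{align}
The Lagrange formula $[t^\ell]f=[z^\ell]\,f\,(1-4z)(1-z)^{-3\ell-1}$ extracts the
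coefficients.

\medskip
\noindent\textbf{Result III.} \emph{The coefficient of the highest power of $\nu$
allowed in $a_n$ is}
\begin{align}
a_{3\ell,\,2\ell-1}&=\frac{2^{\ell+1}(4\ell-3)!}{\ell!\,(3\ell-1)!} &&(\ell\ge1),\label{T3}\\
a_{3\ell+2,\,2\ell}&=\frac{2^{\ell-1}(4\ell)!}{\ell!\,(3\ell+1)!}\;a_{52} &&(\ell\ge1),\label{T4}\\
a_{3\ell+4,\,2\ell+1}&=\frac{2^{\ell}(4\ell+1)!}{\ell!\,(3\ell+3)!}
\Big[3\ell\,a_{73}+(\ell-1)\big(\ell\,a_{52}^2-6a_{41}\big)\Big] &&(\ell\ge0).\label{T5}
\end{align}

[Divided by $2^\ell$, the numbers (\ref{T3}) are $1,1,3,13,68,\dots$, Tutte's numbers
of planar triangulations \cite{Tutte}.]

The coefficients (\ref{T3}) and (\ref{T4}) never vanish. The bracket in (\ref{T5}) is
quadratic in $\ell$, and the product of its roots is $6a_{41}/a_{52}^2\simeq0.19$.
It is thus nonzero at $\ell=0$ and has at most one root $\ell\ge1$, whatever the
value of $a_{73}$. Hence \emph{the degree of $a_n$ is exactly
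$\lfloor2n/3\rfloor-1$ for all $n\ge3$, with at most one exception.} There is no
exception if $a_{73}>0$.

\subsection{The potentials $\bar D$ and $Q$}

To find the $c^*_{\ell m}$, we compute the radial action in both descriptions in the
limit $1/j\to0$ at fixed $\tau$ and $\zeta$. By (\ref{term}), only the terms of
weight $2$ in (\ref{pert}) survive. They are obtained by setting $\psi=-\nu u^3$ and
keeping $y_C-2\nu u\psi'$ under the root, and their sum is
\[
\frac1{\nu u}\Big[\sqrt{y_C}-\sqrt{y_C+2\nu^2u^4}\,\Big].
\]
In the same limit we may set $-2\varepsilon=j^{-2}$ and $\Lambda^2=j^2(1+\xi)$, where
$\xi\equiv\tau\zeta$. Put $r=j^2s$. The first root contributes $-\zeta/2$ to $I$,
which cancels $I^C$. The second leaves
\begin{equation}\label{I1}
\tau I=-\frac1{2\pi}\oint\sqrt{F(s)-\xi}\;ds ,
\end{equation}
with $F$ given by (\ref{F}) and $t=2\tau^2$. This is an identity between power series
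in $\xi$ and $t$. It may be evaluated for $\xi<0$, where the turning points are real.

On the EOB side, put $\rho=\sqrt\tau P=\sqrt\nu\,p_r$. Equation (\ref{osc}) becomes
$\xi=\tau q^2+{\cal K}(\rho^2)$, with
\[
{\cal K}(\rho^2)=\rho^2+\sum_{\ell,m}c^*_{\ell m}\,(t/2)^\ell\rho^{2m}.
\]
Hence $\tau I=\frac1{2\pi}\oint\sqrt{\xi-{\cal K}(\rho^2)}\,d\rho$. Continuing to
$\xi<0$, with $\rho=i\sigma$, we get
\begin{equation}\label{I2}
\tau I=-\frac1{2\pi}\oint\sqrt{{\cal K}(-\sigma^2)-\xi}\;d\sigma .
\end{equation}
The sign is checked at $t=0$, where $\tau I=\xi/2$.

The integrals (\ref{I1}) and (\ref{I2}) are areas. They are equal if the graphs of
$F(s)$ and ${\cal K}(-\sigma^2)$ have the same width at every height, that is if
\[
F(s_0+\sigma)=F(s_0-\sigma)={\cal K}(-\sigma^2)
\]
for some $s_0(\sigma^2)$. The action determines ${\cal K}$ uniquely, by the argument
used in the matching lemma. Returning to real $\rho$, the condition says that
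$F(s_0+i\rho)$ is real and equal to ${\cal K}(\rho^2)$. With $s_0=1-z$, its imaginary
and real parts give
\[
t=\frac{z\,[(1-z)^2+\rho^2]^2}{1-z},\qquad
{\cal K}=\rho^2+z(1-2z)-\frac{\rho^2z}{1-z}.
\]
By Lagrange inversion,
\[
[t^\ell]\,{\cal K}=\frac1\ell\,[z^{\ell-1}]
\Big(1-4z-\frac{\rho^2}{(1-z)^2}\Big)(1-z)^{-3\ell}
\Big(1+\frac{\rho^2}{(1-z)^2}\Big)^{-2\ell}.
\]
Expanding the binomials gives our last result.

\medskip
\noindent\textbf{Result IV.} \emph{For $\ell\ge1$ and $m\ge0$, the coefficient of
$\nu^{2\ell+m-1}u^{3\ell}p_r^{2m}$ in the EOB potentials is}
\begin{equation}\label{cstar}
c^*_{\ell m}=(-1)^m\,\frac{2^\ell\,(2m+1)}{\ell\,(2\ell+m-1)}
\binom{2\ell+m-1}{m}\binom{4\ell+2m-2}{\ell-1}.
\end{equation}

It never vanishes, so (\ref{main}) is an equality for every $m$ when $n$ is a multiple
of three. For $m=0$ it reduces to (\ref{T3}).

\section{All-order results vs PN computations}

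\subsection{The potentials}

The 5PN local potentials of \cite{BDG19} contain fourteen nonzero polynomials
$c_{nm}(\nu)$. Their degrees are as follows.
\[
\begin{array}{c|ccccc}
 & n=2&n=3&n=4&n=5&n=6\\\hline
m=0& &1&1&2&3\\
m=1&1&2&2&3& \\
m=2&2&3&3& & \\
m=3&3&4& & & \\
m=4&4& & & &
\end{array}
\]
All fourteen saturate (\ref{main}). Equation (\ref{cstar}) gives
$c^*_{1m}=2,-6,10,-14$ for $m=0,1,2,3$, and $c^*_{20}=4$. These are the values found
in \cite{BDG19}. Only the first was used as input.

\smallskip

From 7PN on the results are new. The highest terms of $a_8,\dots,a_{12}$ are
\begin{align*}
&\Big(\frac{41}4\pi^2-\frac{884}3\Big)\nu^4u^8+24\,\nu^5u^9
+\big(12a_{73}-12a_{41}+4a_{52}^2\big)\nu^5u^{10}\\
&\qquad+88\,a_{52}\,\nu^6u^{11}+208\,\nu^7u^{12}.
\end{align*}
Similarly, $Q$ contains the 7PN term $200\,\nu^5u^6p_r^4$, and $\bar D$ contains
$-528\,\nu^6u^9$.

\subsection{Binding energy and periastron advance}

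By Results II and III, the terms $\nu^ku^n$ of $A$ with $k\ge n-3$ form, at all
orders, the finite sum
\[
1-2u+2\nu u^3+a_{41}\nu u^4+a_{52}\nu^2u^5+4\nu^3u^6 .
\]
This fixes the three highest powers of $\nu$ in the circular binding energy
$E=(H-M)/\mu$ at every order in $x=(M\Omega)^{2/3}$. We give the third of them.

Expanding in $1/\nu$ at fixed $\theta=\nu/j^2$, the circular orbits of (\ref{EOB}) obey
\[
h^2=1-\theta+\frac{2\theta^2}{\nu}\Big(\theta-\frac98\Big)
+\frac{2\theta^3}{\nu^2}\,{\cal P}+O(\nu^{-3}),
\]
\[
{\cal P}=-\frac{81}{16}+\frac{21+a_{41}}2\,\theta+\frac{a_{52}-9}2\,\theta^2+2\theta^3 .
\]
The quantity $h-\nu M\Omega j$ is stationary in $j$ at fixed $\Omega$. At leading order
the stationary point is given by $\nu x=\theta(1-\theta)^{-1/3}$. In terms of this
$\theta$, second-order perturbation theory gives its $\nu^{-2}$ coefficient as
\[
\theta^3\Big[\frac{\cal P}{(1-\theta)^{1/2}}
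+\frac{\cal R}{(1-\theta)^{3/2}(1-\frac23\theta)}\Big],
\]
\[
{\cal R}=\frac16\Big(\frac92-\frac{75}8\theta+5\theta^2\Big)^2
-\frac\theta2\Big(\theta-\frac98\Big)^2\Big(1-\frac23\theta\Big).
\]
The energy follows on applying $1-\frac23x\partial_x$. Lagrange inversion then yields
\begin{align}
[\nu^{n-3}x^n]\,E=\Big(1-\frac{2n}3\Big)[\theta^{n-3}]\Big\{
&\big(1-\tfrac23\theta\big)(1-\theta)^{n/3-3/2}\,{\cal P}\nonumber\\
&+(1-\theta)^{n/3-5/2}\,{\cal R}\Big\}.\label{E}
\end{align}

For $n=7$ this equals
\[
\frac{28754891}{746496}-\frac{272855}{248832}\pi^2 ,
\]
which is exactly the 6PN coefficient obtained in \cite{AF} by a direct diagrammatic
computation, and also in \cite{Fang}. A term $a_{74}\nu^4u^7$ would have added
$-\frac{11}6a_{74}$. The comparison thus confirms that $a_7$ is at most cubic. For
$n=8$ we obtain the 7PN coefficient
\[
[\nu^5x^8]\,E=-\frac{350252357}{35831808}+\frac{533533}{5971968}\pi^2 .
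\]

\smallskip

A second test is the periastron advance $K$ of nearly circular orbits, given by
$K^{-2}=\bar D\,(A+2uA'-uAA''/A')$ \cite{Damour10}. With the 5PN potentials of
\cite{BDG19} and $a_{74}=0$, the same expansion in $1/\nu$ gives
\[
[\nu^4x^6]\,K=\frac{22127}{36}-\frac{1681}{96}\pi^2-\frac12c^*_{21}.
\]
Equation (\ref{cstar}) gives $c^*_{21}=-48$. The total,
$\frac{22991}{36}-\frac{1681}{96}\pi^2$, is the 6PN value listed in \cite{Fang}.

\section{Other contributions to the dynamics}

\subsection{Choice of the local part}

Beyond 3PN, the local part of the dynamics depends on a prescription. Our results
hold for any prescription that yields a logarithm-free Hamiltonian obeying
(\ref{MP}), such as that of \cite{BDG19,BDG20}. We have not proved that such a
prescription exists at every order. Other choices leave in the local part
logarithms, or radiation terms that exceed the bound in (\ref{MP}) \cite{Fang}. The
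assignment of the terms quadratic in radiation reaction is also delicate at order
$G^7$ \cite{AF,Liu}. For this reason we have kept $a_{73}$ as a parameter. It enters
only (\ref{T5}).

\subsection{Tail terms}

The restriction to the local part cannot be removed. In the tail action each
radiative mode contributes its flux times the logarithm of its frequency
\cite{BFLS}. The seventh harmonic of the orbital frequency first contributes to $A$
a term proportional to
\[
\nu\,(1-4\nu)(1-\nu)^2(1-3\nu)^2\,u^{10}\ln7 .
\]
This has degree $6$, whereas (\ref{main}) allows only $5$.

The known tail contributions to $a_n$ have degree at most $n-4$, as multipolar power
counting suggests. If this persists, the complete $a_n$ has degree at most $n-4$ for
all $n\ge7$, and (\ref{E}) holds for the complete binding energy. This last
extension is conditional, and we have not proved it.

\section{Conclusions}

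The cancellations seen in the EOB radial potential through 4PN are the first cases of
an all-order law, Eq.~(\ref{main}), which also governs $\bar D$ and $Q$. It follows
from locality and mass polynomiality alone. The link between them is the Hamiltonian
(\ref{model}), whose potential has no more powers of $\nu$ than the scattering angle
itself. Three numbers beyond 2PN, namely $a_{41}$, $a_{52}$ and $a_{73}$, then fix
the highest allowed power of $\nu$ at every order of $A$. The resulting coefficients
offer checks for future 7PN and higher computations. It remains to be seen whether
(\ref{model}) has an analogue for spinning bodies, and whether its potential is a
useful object to resum in the strong field.

\begin{thebibliography}{99}
\bibitem{BD99} A. Buonanno and T. Damour, Phys. Rev. D {\bf 59}, 084006 (1999).
\bibitem{DJS00} T. Damour, P. Jaranowski and G. Sch\"afer, Phys. Rev. D {\bf 62},
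084011 (2000).
\bibitem{BD13} D. Bini and T. Damour, Phys. Rev. D {\bf 87}, 121501(R) (2013).
\bibitem{Review} T. Damour, ``The general relativistic two body problem,''
arXiv:1312.3505.
\bibitem{DJS14} T. Damour, P. Jaranowski and G. Sch\"afer, Phys. Rev. D {\bf 89},
064058 (2014).
\bibitem{Damour20} T. Damour, ``Classical and quantum scattering in post-Minkowskian
gravity,'' Phys. Rev. D {\bf 102}, 024060 (2020).
\bibitem{VSB} J. Vines, J. Steinhoff and A. Buonanno, Phys. Rev. D {\bf 99}, 064054
(2019).
\bibitem{BDG19} D. Bini, T. Damour and A. Geralico, Phys. Rev. Lett. {\bf 123},
231104 (2019).
\bibitem{BDG20} D. Bini, T. Damour and A. Geralico, Phys. Rev. D {\bf 102}, 024061,
024062 and 084047 (2020).
\bibitem{PR} R. A. Porto and M. M. Riva, ``Black hole dynamics at fifth
post-Newtonian order,'' arXiv:2604.09545.
\bibitem{AF} G. L. Almeida and S. Foffa, ``Gravitational two-body dynamics at sixth
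post-Newtonian order,'' arXiv:2612.40501.
\bibitem{Fang} Y. Fang, X. Lu, H. Xu, Y. Yang and Y. Zhang, ``Local conservative
dynamics of binary systems at sixth post-Newtonian order,'' arXiv:2612.41164.
\bibitem{Liu} J. Liu, X. Ma, X.-P. Wang and J.-J. Zhang, ``Two-body gravity from
self-consistent matching of nonlinear fields,'' arXiv:2612.41258.
\bibitem{Static} G. Brunello {\it et al.}, ``All-order structure of static
gravitational interactions and the seventh post-Newtonian potential,''
arXiv:2604.14134.
\bibitem{LY} Z. Liu and X.-B. Yuan, ``Gravity between two masses beyond Newton's
law,'' arXiv:2610.40462.
\bibitem{Damour16} T. Damour, Phys. Rev. D {\bf 94}, 104015 (2016).
\bibitem{Todorov} I. T. Todorov, Phys. Rev. D {\bf 3}, 2351 (1971).
\bibitem{CVA} H. W. Crater and P. Van Alstine, Ann. Phys. (N.Y.) {\bf 148}, 57 (1983).
\bibitem{DS88} T. Damour and G. Sch\"afer, Nuovo Cim. B {\bf 101}, 127 (1988).
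\bibitem{Tutte} W. T. Tutte, ``A census of planar triangulations,'' Canad. J. Math.
{\bf 14}, 21 (1962).
\bibitem{Damour10} T. Damour, Phys. Rev. D {\bf 81}, 024017 (2010).
\bibitem{BFLS} L. Blanchet, S. Foffa, F. Larrouturou and R. Sturani, Phys. Rev. D
{\bf 101}, 084045 (2020).
\end{thebibliography}
\end{document}
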